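\documentclass[10pt, onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\d{{\rm d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RS}{R_{\sf S}}
\newcommand{\RE}{R_{\sf E}}
\newcommand{\Rmin}{R_{\rm min}}
\newcommand{\Rmax}{R_{\rm max}}
\newcommand{\Pcov}{P^{\sf cov}_{\sf SIR}}

\begin{document}

\title{An Elementary Approach to Exact Coverage in Downlink Satellite Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Poisson point processes on a sphere are a standard model for large satellite
constellations. For this model, Park, Choi, and Lee obtained the exact downlink
coverage probability under Nakagami-$m$ fading. Their proof conditions on satellite
visibility, finds the distribution of the nearest distance, and applies the
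probability generating functional to the remaining satellites. In this paper, we
prove the same theorem, for the same range of parameters, without these steps. We
compute one expectation for a single satellite and then sum the exponential series
over the number of satellites. No property of the Poisson process is needed beyond
its definition, and the same calculation covers noise and constellations of fixed
size. As a by-product of expanding in the number of satellites, we show that the exact
coverage probability has a unique maximizing density, at which the mean number of
visible satellites lies between one and a constant that does not depend on the
altitude.
\end{abstract}

\section{Introduction}

A low Earth orbit (LEO) constellation places many satellites above the horizon of each
ground receiver. One of them provides service and the others interfere, so the
coverage probability is a basic quantity for choosing the size of a constellation.

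Stochastic geometry gives formulas for this probability by treating the transmitter
locations as random. The reference result for terrestrial networks is due to Andrews,
Baccelli, and Ganti \cite{andrews}. Its counterpart for satellites forming a Poisson
point process (PPP) on a sphere is the main theorem of Park, Choi, and Lee
\cite[Theorem~1]{park}. A sphere is finite, and the sky may be empty, which is usually
handled by extra conditioning. Here we use finiteness to shorten the proof: a PPP on a
sphere is a finite list of independent points, and the coverage probability can be
computed directly from that list.

\subsection{Related Work}

Okati \emph{et al.} \cite{okati} analyze a binomial point process (BPP), in which the
number of satellites is fixed. They derive in turn the distributions of the distance to
one satellite, of the serving distance, of an interferer's distance given the serving
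distance, and of the number of visible interferers. Averaging such a result over a
Poisson number of satellites is considered in \cite[Remark~1]{park} and set aside as
intractable.

The proof in \cite{park} rests instead on three lemmas: the probability of visibility,
the nearest distance density given visibility, and the conditional Laplace transform
of the interference. The last one uses the probability generating functional (PGFL),
together with the fact that the satellites beyond the nearest one still form a PPP
once its distance is given. Kim, Park, and Lee \cite{kim} simplify the geometry. Using
the characterization of simple point processes by void probabilities, they replace the
visible cap with a planar ring, on which they again compute conditional distance
densities and a conditional Laplace transform. Analyses from 2026 also start from a
conditional nearest-satellite density \cite{blockage,timing}.

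Writing the gamma tail through derivatives of a Laplace transform is classical; see,
e.g., \cite{ganti}. Matrix methods for evaluating the resulting expressions appear in
\cite{yu,olson}. The work closest to ours in method is that of Miyoshi and Shirai
\cite{miyoshi} on planar Ginibre networks. They split the coverage event according to
the label of the serving station, factor over independent distances, and differentiate
in a scale parameter. We use the same devices. In our setting the distances are also
identically distributed, so the product becomes a power and the sum becomes an
exponential. That summation is the one behind the textbook proofs of the Laplace
functional and the Mecke equation for finite Poisson processes
\cite[Chs.~3--4]{last}. We claim none of these ingredients as new. Our observation is
that they make the conditional analysis of \cite{park} unnecessary.

\subsection{Contributions}

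We keep the model of \cite{park} unchanged and obtain the following.
\begin{itemize}
\item We prove both forms of \cite[Theorem~1]{park} from a single-satellite
expectation and one three-line identity. The only outside facts used are Archimedes'
hat-box theorem and the tail and Laplace transform of a gamma variable. The three
lemmas of \cite{park} are special cases of the identity and need no separate proofs.
\item The Poisson distribution enters in one step only. Omitting that step gives the
coverage probability, with noise, for any distribution of the number of satellites that
has a finite mean.
\item We show that the exact coverage probability is unimodal in the density for every
integer Nakagami parameter, and we bound its maximizer. The density optimization in
\cite{park} concerns a lower bound under Rayleigh fading.
\end{itemize}

Section II fixes the model. Section III presents the coverage formula, whose complete
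proof consists of Lemma~\ref{lem1} and Appendix~\ref{proof:Th1}. Section IV treats the
optimal density, and Section V gives conclusions.

\section{System Model}

This section recalls the setting of \cite{park}. Throughout, $0<\RE<\RS$, the
parameters $\lambda,\alpha,\bar G,\gamma$ are arbitrary positive numbers, and $m$ is a
positive integer.

\subsection{Network Model}

{\bf Satellites:} Let ${\bf x}_1,{\bf x}_2,\ldots$ be independent uniform points on the
sphere of radius $\RS$ centered at the origin. Let $N$ be independent of them, with
\begin{align}
p_n=\PP[N=n]=e^{-\Lambda}\frac{\Lambda^n}{n!},\qquad \Lambda=4\pi\RS^2\lambda .
\end{align}
By definition, $\Phi=\{{\bf x}_1,\ldots,{\bf x}_N\}$ is the homogeneous PPP of density
$\lambda$ on the sphere. The labels are \emph{not} ordered by distance.

{\bf Visible cap:} The receiver is at ${\bf u}=(0,0,\RE)$. If $z_i$ denotes the third
coordinate of ${\bf x}_i$, the distance $D_i=\|{\bf x}_i-{\bf u}\|$ satisfies
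\begin{align}
D_i^2=\RS^2+\RE^2-2\RE z_i. \label{eq:dist}
\end{align}
Satellite $i$ lies in the visible cap $\mathcal{A}$ when $z_i\geq\RE$. Equivalently,
$D_i$ lies between $\Rmin=\RS-\RE$ and $\Rmax=\sqrt{\RS^2-\RE^2}$. We write
$\mathcal{V}=\{\Phi(\mathcal{A})>0\}$ for the event that some satellite is visible, and
we abbreviate
\begin{align}
\rho=\pi\lambda\frac{\RS}{\RE},\qquad
\mu=\rho\,(\Rmax^2-\Rmin^2)=2\pi\lambda\RS(\RS-\RE). \label{eq:mu}
\end{align}

\subsection{Path-Loss and Channel Models}

The fading powers $H_1,H_2,\ldots$ are independent of each other, of the positions, and
of $N$. Under Nakagami-$m$ fading each is gamma distributed with shape $m$ and mean one,
so for $x\geq0$,
\begin{align}
\E\left[e^{-xH_i}\right]=\left(1+\frac{x}{m}\right)^{-m},\qquad
\PP[H_i\geq x]=\sum_{k=0}^{m-1}\frac{(mx)^k}{k!}e^{-mx}. \label{eq:gamma}
\end{align}
Let $\alpha$ be the path-loss exponent and $\bar G$ the antenna gain of an interfering
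link relative to the serving link. When satellite $i$ is not serving, it contributes
the interference
\begin{align}
Y_i=\bar G H_iD_i^{-\alpha}\,\one\{D_i\leq\Rmax\}.
\end{align}

\subsection{Performance Metric}

On $\mathcal{V}$, the nearest satellite serves the receiver. Denote its label by
$i^\star$, and put $R=D_{i^\star}$ and $I=\sum_{i\leq N,\,i\neq i^\star}Y_i$. The
signal-to-interference ratio (SIR) is $H_{i^\star}R^{-\alpha}/I$, taken to be infinite
if $I=0$. The interference-limited coverage probability at threshold $\gamma$ is
\begin{align}
\Pcov=\PP\left[\mathcal{V},\ H_{i^\star}\geq\gamma R^\alpha I\right]. \label{eq:cov}
\end{align}

\section{Coverage Probability Analysis}

We first compute an expectation for one satellite and then state the exact coverage
probability. Both involve the explicit function
\begin{align}
\mathcal{L}_r(s)=\exp\left(-\rho\int_{r^2}^{\Rmax^2}
\left[1-\left(1+\frac{s\bar G}{m}\,t^{-\alpha/2}\right)^{-m}\right]\d t\right),
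\qquad \Rmin\leq r\leq\Rmax,\quad s\geq0. \label{eq:L}
\end{align}
This is the function called $\mathcal{L}_{I_r|\Phi(\mathcal{A})>0}(s)$ in \cite{park},
where the integral is written in the variable $u=(s\bar G/m)^{-2/\alpha}t$. For us,
\eqref{eq:L} is only a definition.

\subsection{Statistical Properties}

\begin{lemma}[A single satellite]\label{lem1}
The distance $D_1$ has density $2\rho r/\Lambda$ on $[\RS-\RE,\RS+\RE]$. For
$\Rmin\leq r\leq\Rmax$ and $s\geq0$, the expectation
$q_r(s)=\E\left[\one\{D_1>r\}\,e^{-sY_1}\right]$ satisfies
\begin{align}
e^{-\Lambda(1-q_r(s))}=e^{-\rho(r^2-\Rmin^2)}\,\mathcal{L}_r(s). \label{eq:q}
\end{align}
\end{lemma}

\begin{proof}
By Archimedes' hat-box theorem, $z_1$ is uniform on $[-\RS,\RS]$. Hence, by
\eqref{eq:dist}, $D_1^2$ is uniform on $[(\RS-\RE)^2,(\RS+\RE)^2]$, an interval of length
$4\RS\RE=\Lambda/\rho$. This gives the density of $D_1$, which also appears in
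\cite[Lemma~1]{okati}. At $D_1^2=t$, the average of $1-\one\{D_1>r\}e^{-sY_1}$ over
$H_1$ equals $1$ for $t\leq r^2$, the square bracket in \eqref{eq:L} for
$r^2<t\leq\Rmax^2$, and $0$ for $t>\Rmax^2$. Integrating against $\rho\,\d t$ gives
$\Lambda(1-q_r(s))=\rho(r^2-\Rmin^2)-\ln\mathcal{L}_r(s)$.
\end{proof}

\subsection{Exact Expression}

The next statement is the main theorem of \cite{park}. The superscript $(k)$ denotes the
$k$th derivative in $s$.

\begin{theorem}[Park, Choi, and Lee]\label{Th1}
Let $\nu=2\rho\,e^{\rho\Rmax^2}/(e^{\mu}-1)$. Then
\begin{align}
\Pcov&=(1-e^{-\mu})\sum_{k=0}^{m-1}\frac{(-m\gamma)^k}{k!}\,
\E\left[R^{\alpha k}\mathcal{L}_R^{(k)}(m\gamma R^\alpha)\,\middle|\,\mathcal{V}\right]
\label{eq:Th1a}\\
&=(1-e^{-\mu})\sum_{k=0}^{m-1}\frac{(-m\gamma)^k}{k!}
\int_{\Rmin}^{\Rmax}r^{\alpha k}\mathcal{L}_r^{(k)}(m\gamma r^\alpha)\,
\nu re^{-\rho r^2}\,\d r. \label{eq:Th1b}
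\end{align}
Moreover, $\mathcal{L}_r$ is the Laplace transform of $I$ given $\mathcal{V}$ and $R=r$.
\end{theorem}

\begin{proof}
See Appendix~\ref{proof:Th1}.
\end{proof}

{\bf Remark 1:} Suppose that a satellite at distance $r$ is to serve the receiver. Every
other satellite matters in two ways: it must be farther than $r$, and it may interfere.
In \cite{park,kim} the first effect is described by a distance distribution and the
second by a conditional Laplace transform. Separating them makes it necessary to know
the conditional law of the constellation. The number $q_r(s)$ records both effects, and
also the horizon, under the original law, in which the satellites are independent. With
$n$ satellites there are $n$ candidates to serve, each with weight $q^{n-1}$, and
\begin{align}
\sum_{n\geq1}np_n\,q^{n-1}
=\Lambda e^{-\Lambda}\sum_{n\geq1}\frac{(\Lambda q)^{n-1}}{(n-1)!}
=\Lambda e^{-\Lambda(1-q)}. \label{eq:series}
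\end{align}
By \eqref{eq:q}, this one exponential contains both the distance factor and the
interference factor of \eqref{eq:Th1b}. The difficulty noted in \cite[Remark~1]{park}
does not arise because we sum over $n$ before integrating over $r$.

\subsection{Special Cases and Extensions}

The proof uses the Poisson distribution only through \eqref{eq:series}, so it also gives
the signal-to-interference-plus-noise ratio (SINR) coverage of other constellations.

\begin{corollary}\label{Cor1}
Let $N$ have any distribution with finite mean and generating function
$\Pi(q)=\E[q^N]$, and let $\bar\sigma^2\geq0$ be the normalized noise power. Then
\begin{align}
\PP\left[\mathcal{V},\ H_{i^\star}\geq\gamma R^\alpha(I+\bar\sigma^2)\right]
=\sum_{k=0}^{m-1}\frac{(-\theta)^k}{k!}\frac{\d^k}{\d\theta^k}
\int_{\Rmin}^{\Rmax}e^{-\theta r^\alpha\bar\sigma^2}\,
\Pi'\big(q_r(\theta r^\alpha)\big)\frac{r\,\d r}{2\RS\RE}\,\Bigg|_{\theta=m\gamma}.
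\end{align}
\end{corollary}

\begin{proof}
Steps (a) and (b) of \eqref{eq:key} hold for any $(p_n)$. With
$g(r)=e^{-\theta r^\alpha\bar\sigma^2}$ and $s(r)=\theta r^\alpha$, they show that the
integral is $\E[\one_{\mathcal{V}}e^{-\theta Z}]$ for $Z=R^\alpha(I+\bar\sigma^2)$. Now
apply \eqref{eq:tail} with this $Z$.
\end{proof}

For example, $\Pi(q)=q^n$ gives the BPP with $n$ satellites, with no sum over the number
of visible interferers.

\section{Optimal Satellite Density}

Expanding in the number of satellites also shows how the exact coverage probability
depends on the density. This section is not needed for Theorem~\ref{Th1}. We fix all
parameters except $\lambda$ and regard $\Pcov$ as a function of
$\mu=\lambda|\mathcal{A}|$, the mean number of visible satellites.

\begin{theorem}\label{Th2}
There is a number $\mu^\star$ such that $\Pcov$ is strictly increasing for
$\mu<\mu^\star$ and strictly decreasing for $\mu>\mu^\star$. It satisfies
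\begin{align}
1\leq\mu^\star\leq\frac{1}{\delta},\qquad
\delta=\PP\left[H_1<\gamma\bar GH_2U^{\alpha/2}\right]>0,
\end{align}
where $U$ is uniform on $[0,1]$ and independent of $H_1$ and $H_2$.
\end{theorem}

\begin{proof}
See Appendix~\ref{proof:Th2}.
\end{proof}

The constant $\delta$ does not depend on the altitude. For instance, $m=1$, $\alpha=4$,
and $\gamma\bar G=1$ give $\delta=\int_0^1u^2/(1+u^2)\,\d u=1-\pi/4$, so
$1\leq\mu^\star<4.7$ at every altitude.

{\bf Remark 2:} For $m=1$, \cite[Theorem~3]{park} maximizes a lower bound on $\Pcov$ and
finds the maximizer
\begin{align}
\mu=\frac{1}{1+\eta}\ln\left(1+\frac{2\RE(1+\eta)}{\eta\Rmin}\right),\qquad
\eta=\int_1^{(\Rmax/\Rmin)^2}\frac{\gamma\bar G}{\gamma\bar G+t^{\alpha/2}}\,\d t .
\end{align}
If $\alpha>2$, then $\eta$ has a finite positive limit as $\Rmin\to0$, and this
maximizer grows in proportion to $\ln(1/\Rmin)$. By Theorem~\ref{Th2}, the maximizer of
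the exact coverage probability stays bounded in the same limit.

\section{Conclusions}

We have derived the exact coverage formula of Park, Choi, and Lee from a
single-satellite expectation and the exponential series. The hat-box theorem and the
gamma tail are used as in the original proof. The separate derivation of the nearest
distance distribution, the conditional Poisson property, and the PGFL are no longer
needed. We have also shown that the exact coverage probability has a unique maximizing
density.

The argument depends on the independence of the satellite positions, so it does not
apply directly to orbit-based models. We also leave open whether Theorem~\ref{Th2}
persists with noise, and whether $\mu^\star$ is monotone in the altitude.

\appendices

\section{Proof of Theorem \ref{Th1}}\label{proof:Th1}

Put $w(r)=2\rho re^{-\rho(r^2-\Rmin^2)}$. By \eqref{eq:mu}, its integral over
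$[\Rmin,\Rmax]$ is $1-e^{-\mu}$, and $w(r)=(1-e^{-\mu})\,\nu re^{-\rho r^2}$. For any
nonnegative Borel functions $g$ and $s$,
\begin{align}
\E\left[\one_{\mathcal{V}}\,g(R)\,e^{-s(R)I}\right]
&\stackrel{(a)}{=}\sum_{n\geq1}np_n\,\E\left[\one\{D_1\leq\Rmax\}\,g(D_1)
\prod_{i=2}^n\one\{D_i>D_1\}\,e^{-s(D_1)Y_i}\right]\nonumber\\
&\stackrel{(b)}{=}\int_{\Rmin}^{\Rmax}g(r)\sum_{n\geq1}np_n\,q_r(s(r))^{n-1}\,
\frac{2\rho r}{\Lambda}\,\d r\nonumber\\
&\stackrel{(c)}{=}\int_{\Rmin}^{\Rmax}g(r)\,\mathcal{L}_r(s(r))\,w(r)\,\d r.
\label{eq:key}
\end{align}
Step (a) splits according to $N=n$ and the label of the nearest satellite; ties have
probability zero, and the $n$ labels contribute equally. Step (b) integrates over $D_1$,
using the independence of the satellites and Tonelli's theorem. Step (c) is the
exponential series \eqref{eq:series} followed by \eqref{eq:q}.

Let $Z=R^\alpha I$. The label $i^\star$ is determined by $N$ and the positions, and $Z$
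does not involve $H_{i^\star}$. Averaging \eqref{eq:cov} over $H_{i^\star}$ with
\eqref{eq:gamma} therefore gives, at $\theta=m\gamma$,
\begin{align}
\Pcov=\sum_{k=0}^{m-1}\E\left[\one_{\mathcal{V}}\frac{(\theta Z)^k}{k!}e^{-\theta Z}\right]
=\sum_{k=0}^{m-1}\frac{(-\theta)^k}{k!}\frac{\d^k}{\d\theta^k}
\E\left[\one_{\mathcal{V}}\,e^{-\theta Z}\right]. \label{eq:tail}
\end{align}
Differentiation under the expectation is allowed because
$Z^ke^{-\theta Z}\leq k!/\theta^k$ for $\theta>0$. By \eqref{eq:key} with $g=1$ and
$s(r)=\theta r^\alpha$, the last expectation equals
$\int_{\Rmin}^{\Rmax}\mathcal{L}_r(\theta r^\alpha)w(r)\,\d r$. This integrand is smooth
in $(r,\theta)$ and the interval is compact, so we may differentiate under the integral.
The result is \eqref{eq:Th1b}.

The remaining assertions are read off from \eqref{eq:key}. The choice $s=0$ says that
$\PP[\mathcal{V}]=1-e^{-\mu}$ and that $R$ has density $\nu re^{-\rho r^2}$ given
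$\mathcal{V}$, so \eqref{eq:Th1a} and \eqref{eq:Th1b} are the same expression. The choice
of a constant $s$ then says that $\E[e^{-sI}\mid\mathcal{V},R]=\mathcal{L}_R(s)$.
\hfill$\square$

\section{Proof of Theorem \ref{Th2}}\label{proof:Th2}

By Lemma~\ref{lem1}, each satellite is independently visible with probability
$\mu/\Lambda$, and the squared distance of a visible satellite is uniform on
$[\Rmin^2,\Rmax^2]$. The number of visible satellites is thus Poisson with mean $\mu$, and
\begin{align}
\Pcov=e^{-\mu}\sum_{n\geq0}c_n\frac{\mu^n}{n!}, \label{eq:mix}
\end{align}
where $c_n$ is the coverage probability with exactly $n$ visible satellites. We have
$c_0=0$ and $c_1=1$. Let $\beta=2\RE/\Rmin$ and write the sorted squared distances as
$\Rmin^2(1+\beta U_j)$, where $U_1<\cdots<U_n$ is a sorted sample of $n$ independent
uniform variables on $[0,1]$. Then
\begin{align}
c_n=\PP\left[H_1\geq\gamma\bar G\sum_{j=2}^nH_j
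\left(\frac{1+\beta U_1}{1+\beta U_j}\right)^{\alpha/2}\right],\qquad n\geq1,
\label{eq:cn}
\end{align}
which does not depend on $\mu$.

We claim that $c_n\geq c_{n+1}$ for $n\geq1$. Take a sorted sample of size $n+1$ and put
$W=U_{n+1}$. Given $W$, the ratios $U_1/W,\ldots,U_n/W$ form a sorted uniform sample of
size $n$. Since $W\leq1$ and $U_1\leq U_j$,
\begin{align}
\frac{1+\beta U_1/W}{1+\beta U_j/W}=\frac{W+\beta U_1}{W+\beta U_j}
\leq\frac{1+\beta U_1}{1+\beta U_j}.
\end{align}
Deleting the last point and rescaling the others can thus only decrease the sum in
\eqref{eq:cn}, which proves the claim. For $n=2$ we also have
$(1+\beta U_1)/(1+\beta U_2)\geq U_1/U_2$, and $U_1/U_2$ is uniform on $[0,1]$. Hence
$c_1-c_2\geq\delta$. Here $\delta>0$ because $H_1/H_2$ has a positive density on
$(0,\infty)$.

The last step is an instance of the variation-diminishing property of Poisson mixtures
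\cite{karlin}, and we verify it directly. Differentiating \eqref{eq:mix} gives
\begin{align}
e^{\mu}\,\frac{\d\Pcov}{\d\mu}=1-\psi(\mu),\qquad
\psi(\mu)=\sum_{n\geq1}(c_n-c_{n+1})\frac{\mu^n}{n!}.
\end{align}
The coefficients of $\psi$ are nonnegative and the first is at least $\delta$. So $\psi$
is continuous and strictly increasing on $[0,\infty)$, with $\psi(1/\delta)\geq1$. Also
$\psi(1)\leq\sum_{n\geq1}(c_n-c_{n+1})\leq1$. The equation $\psi(\mu)=1$ therefore has a
unique positive root $\mu^\star$, this root lies in $[1,1/\delta]$, and the derivative of
$\Pcov$ is positive before it and negative after it.
\hfill$\square$

\end{document}
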